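\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,latexsym,upref,esint,mathrsfs}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\GN}{{\mathscr G}_N}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\LOm}{L^2(\Om;d^nx)}
\newcommand{\AD}{-\Delta_{D,\Om}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\lb}{\label}
\newcommand{\hgD}{\widehat\gamma_D}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
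\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Self-Adjoint Extensions Without Boundary Regularity]
{Self-Adjoint Extensions of the Laplacian Without Boundary Regularity:
The Exact Range of the Gesztesy--Mitrea Description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Mitrea described all self-adjoint extensions of the Laplacian on
a quasi-convex domain by means of an explicit space of boundary values. We
replace quasi-convexity by a necessary and sufficient condition. In dimensions
two and three we treat every bounded open set $\Om$. In higher dimensions we
require only a thickness property of the complement, which follows from the
capacity density condition.

The condition is the inequality $\|b\,\delta^{-2}u\|_{L^2}\leq C\|\Delta u\|_{L^2}$
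on the domain of the Dirichlet Laplacian. Here $\delta$ is the distance to
$\dOm$, and $b$ measures how far $\delta$ (or a mean distance, if $n\geq 4$) is
from being affine. Under this condition we obtain all self-adjoint extensions,
and a Krein-type resolvent formula for each of them, with a boundary space
defined in terms of $b$ and $\delta$ alone. The same inequality characterizes
$H^2$-regularity of the Dirichlet problem among the Wiener regular sets in
this class.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}
\normalsize

\section{Introduction}\lb{s1}

By the work of Krein \cite{Kr47}, Vishik \cite{Vi52}, and Birman \cite{Bi56},
the self-adjoint extensions of a strictly positive symmetric operator $S$
correspond to self-adjoint operators in closed subspaces of $\ker(S^*)$. For
elliptic operators on smooth domains, Grubb \cite{Gr68} turned this
correspondence into a list of boundary conditions. Gesztesy and Mitrea
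\cite[Theorem 1.1]{GM11} did the same for the Laplacian on quasi-convex
domains, a subclass of the bounded Lipschitz domains which contains the convex
ones and those of class $C^{1,r}$, $r>1/2$. Their boundary conditions are
formulated in the space
\begin{equation}\lb{1.1}
N^{1/2}(\dOm)=\big\{g\in L^2(\dOm;d^{n-1}\omega)\,\big|\,
g\nu\in\big(H^{1/2}(\dOm)\big)^n\big\}
\end{equation}
and its dual, where $\nu$ is the outward unit normal. The argument rests on
two properties of the Dirichlet Laplacian $\AD$. The first gives boundary
values to $\nabla u$, and the second says that these values detect the minimal
domain:
\begin{align}
&\dom(\AD)\subset H^2(\Om), \lb{A}\\
&u\in\dom(\AD)\,\text{ and }\,\nabla u\in\big(H^1_0(\Om)\big)^n
\,\text{ imply }\,u\in H^2_0(\Om). \lb{B}
\end{align}

Behrndt and Micheler \cite{BM14}, and then Behrndt, Gesztesy, and Mitrea
\cite{BGM25}, extended the description to all bounded Lipschitz domains (see
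also \cite{AGW14} for operators with non-smooth coefficients). In
\cite{BM14}, \cite{BGM25}, however, \eqref{1.1} is replaced by the range of the
Neumann trace on $\dom(\AD)$, a space defined through the solutions of the
Poisson problem. The two spaces differ at a re-entrant corner. There are even
$C^1$ domains for which $N^{1/2}(\dOm)=\{0\}$, as constructions of Filonov and
Costabel show (cf.\ \cite{Co19}).

This leaves the question for which sets the explicit description is correct.
Many sufficient conditions for \eqref{A} are known: convexity \cite{Ka64}, an
exterior ball condition \cite{Ad92}, and smallness of the normal in a space of
multipliers \cite[Ch.\ 14]{MS09} or of the curvature in a weak Lebesgue space
\cite{CM18}. Counterexamples and necessary conditions are discussed in
\cite[Sect.\ 14.6]{MS09}, and exact conditions are classical for cones and
polyhedra \cite{Ko67}, \cite{Gr85}. We are not aware of a published
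characterization for general open sets. Two difficulties arise in this
generality:

$\bullet$ First, $\dOm$ carries no surface measure and no normal, so
\eqref{1.1} has no meaning. We shall construct the boundary space from the
distance function.

$\bullet$ Second, one can neither flatten the boundary nor use a boundary
Harnack principle, an extension operator, or a trace theorem. We shall work
only with interior estimates, balls touching the boundary from inside, and one
integral identity.

To state the results, let $\delta(x):=\dist(x,\bbR^n\backslash\Om)$ and
$m:=\min\{n,3\}$. For an $m$-dimensional subspace $\Pi$ of $\bbR^n$ and
$x\in\Om$ put
\begin{equation}\lb{1.4}
\delta_\Pi(x):=\dist\big(x,(x+\Pi)\backslash\Om\big),\qquad
\delta_*(x)^{-2}:=\frac{n}{m}\int d\Pi\;\delta_\Pi(x)^{-2},
\end{equation}
where $d\Pi$ is the invariant probability measure on the Grassmannian. This is
a variant of the mean distance of Davies \cite{Da84}, who averages over lines.
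One always has $\delta_*\geq(m/n)^{1/2}\delta$. Moreover,
\begin{equation}
\delta_*=\delta\,\text{ if $n\leq 3$, or if $\Om$ is a half-space.}
\end{equation}

\begin{hypothesis}\lb{h1}
Let $n\geq 2$ and let $\Om\subset\bbR^n$ be a nonempty, bounded, open set. If
$n\geq 4$, assume in addition that $\delta_*\leq C\delta$ in $\Om$.
\end{hypothesis}

The additional assumption holds under the capacity density condition (cf.\
Lemma \ref{l2.4}), and hence for all Lipschitz domains. In the spirit of
Dorronsoro's numbers \cite{Do85}, we define the {\it flatness function}
\begin{equation}\lb{1.6}
b(x):=\frac{1}{\delta(x)}\,\inf_{\ell}
\bigg(\fint_{B(x,\delta(x)/2)}d^ny\,|\delta_*(y)-\ell(y)|^2\bigg)^{1/2},
\quad x\in\Om,
\end{equation}
the infimum being taken over real affine functions $\ell$ with
$|\nabla\ell|=1$. It is bounded under Hypothesis \ref{h1}, and it would vanish
identically for a half-space.

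For $\phi\in L^2_{\rm loc}(\Om)$, let $[\phi]$ denote the class of $\phi$
modulo the functions $\phi_0$ with $\phi_0/\delta\in\LOm$. This class depends
only on $\phi$ near $\dOm$. If $\Om$ is Lipschitz and $\phi\in H^1(\Om)$, then
$[\phi]$ can be identified with the usual trace, by Hardy's inequality. Our
substitute for \eqref{1.1} is
\begin{equation}\lb{1.7}
\cN(\dOm):=\{[\phi]\,|\,\phi\in\cV\},\qquad
\cV:=\big\{\phi\in H^1(\Om)\,\big|\,b\phi/\delta\in\LOm\big\},
\end{equation}
where $\cV$ carries its natural Hilbert norm and $\cN(\dOm)$ the quotient norm.
The Neumann trace and its range are defined by
\begin{equation}\lb{1.8}
\gamma_Nu:=-[u/\delta_*],\quad u\in\dom(\AD),\qquad
\GN(\dOm):=\gamma_N(\dom(\AD)).
\end{equation}

\begin{theorem}\lb{T1}
Assume Hypothesis \ref{h1}. Then the following are equivalent:
\begin{enumerate}
\item[$(i)$] Properties \eqref{A} and \eqref{B} hold.
\item[$(ii)$] There exists $C>0$ such that
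\begin{equation}\lb{R}
\int_\Om d^nx\,\frac{b^2|u|^2}{\delta^4}\leq C\int_\Om d^nx\,|\Delta u|^2,
\quad u\in\dom(\AD).
\end{equation}
\item[$(iii)$] $\GN(\dOm)=\cN(\dOm)$.
\end{enumerate}
If $\Om$ is Wiener regular, these are also equivalent to \eqref{A} alone.
Whether or not they hold, one has
\begin{equation}\lb{1.10}
\cN(\dOm)=\big\{[\phi]\in\GN(\dOm)\,\big|\,b\phi/\delta\in\LOm\big\}.
\end{equation}
\end{theorem}

The left-hand side of \eqref{R} contains no derivatives, and the Green operator
preserves positivity. For this reason \eqref{R} can be checked with a single
barrier. For a simply connected planar domain it reduces to testing on Carleson
boxes. See Section \ref{s7}.

We turn to the extensions. Let $-\Delta_{min}$ and
$-\Delta_{max}=(-\Delta_{min})^*$ be the realizations of $-\Delta$ on
$H^2_0(\Om)$ and on $\{u\in\LOm\,|\,\Delta u\in\LOm\}$. For
$u\in\dom(-\Delta_{max})$ and $z\in\bbR\backslash\sigma(\AD)$ we define, as in
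\cite[Theorems 6.4 and 12.1]{GM11},
\begin{align}
\langle\gamma_Nw,\hgD u\rangle&:=(\Delta w,u)-(w,\Delta u),
\quad w\in\dom(\AD), \lb{1.11}\\
\tau^N_zu&:=\gamma_N(\AD-z)^{-1}(-\Delta-z)u. \lb{1.12}
\end{align}

\begin{theorem}\lb{T2}
Assume Hypothesis \ref{h1} and \eqref{R}, put $\cH:=\cN(\dOm)$, and let
$z\in\bbR\backslash\sigma(\AD)$. Then $\hgD$ and $\tau^N_z$ are well-defined,
bounded maps of $\dom(-\Delta_{max})$ onto $\cH^*$ and $\cH$, respectively.
Given a closed subspace $X$ of $\cH^*$ and a self-adjoint operator
$L:\dom(L)\subseteq X\to X^*$, let $-\Delta^D_{X,L,z}$ be the restriction of
$-\Delta_{max}-z$ to
\begin{equation}\lb{1.13}
\big\{u\in\dom(-\Delta_{max})\,\big|\,\hgD u\in\dom(L),\;
\tau^N_zu\big|_X=-L\big(\hgD u\big)\big\}.
\end{equation}
Then $(X,L)\mapsto-\Delta^D_{X,L,z}$ is a bijection onto the set of all
self-adjoint extensions of $-\Delta_{min}-z$. One recovers $\dom(L)$ as the
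image of \eqref{1.13} under $\hgD$, and $X$ as its closure.

If, instead of \eqref{R}, one assumes Hardy's inequality
\begin{equation}\lb{1.14}
\|\phi/\delta\|\leq C\|\nabla\phi\|,\quad\phi\in C_0^\infty(\Om),
\end{equation}
then the same statements hold with $\cH:=\GN(\dOm)$, equipped with the quotient
of the graph norm.
\end{theorem}

The associated Krein-type resolvent formula is Theorem \ref{t6.2}. For
Lipschitz domains our objects reduce to those of \cite{GM11}:

\begin{corollary}\lb{C1}
Let $\Om\subset\bbR^n$, $n\geq2$, be a bounded Lipschitz domain. If \eqref{R}
holds, then $\gamma_N$ is the normal derivative, $\cN(\dOm)=N^{1/2}(\dOm)$ with
equivalent norms, and the conclusion of \cite[Theorem 1.1]{GM11} is valid. If
\eqref{R} fails, then the normal derivative does not map $\dom(\AD)$ into
$N^{1/2}(\dOm)$, so the boundary conditions of that theorem cannot describe
even the Dirichlet Laplacian.
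\end{corollary}

Quasi-convex domains satisfy \eqref{A} by \cite[Lemma 8.11]{GM11}, so Theorem
\ref{T2} contains \cite[Theorem 1.1]{GM11}. Its first part also applies to
domains with cusps and spiral points. Its second part extends the description
with the Dirichlet Laplacian as reference operator in \cite{BM14}, \cite{BGM25}
from Lipschitz domains to all bounded open sets satisfying the capacity density
condition.

Three limitations should be stated. For $n\geq4$ we do not cover sets with a
thin complement, and our criterion is false for some of them (cf.\ Remark
\ref{r5.3}). When \eqref{R} fails, the space $\GN(\dOm)$ is given only as a
range, as in \cite{BM14}, \cite{BGM25}. Finally, we do not treat the version
\cite[Theorem 15.2]{GM11} with the Neumann Laplacian as reference operator.

We end the introduction with our notation. The symbols $\|\cdot\|$ and
$(\cdot,\cdot)$ refer to $\LOm$, and $\int$ without limits means
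$\int_\Om d^nx$. Inner products and pairings $\langle\cdot,\cdot\rangle$ are
linear in the second argument, and $X^*$ is the conjugate dual of $X$. The
space $H^k(\Om)$ consists of the functions whose derivatives up to order $k$
belong to $\LOm$, and $H^k_0(\Om)$ is the closure of $C_0^\infty(\Om)$ in it.
Thus $\dom(\AD)=\{u\in H^1_0(\Om)\,|\,\Delta u\in\LOm\}$. We write
$\cG:=(\AD)^{-1}$. The Hardy--Littlewood maximal operator, applied to
extensions by zero, is denoted by $\cM$. Constants $c,C>0$ may depend on $\Om$.

\section{The Mean Distance and the Flatness Function}\lb{s2}

In this section we smooth out $\delta_*$ and derive a Hardy-type inequality
whose error term is controlled by $b$.

Subdividing a Whitney decomposition, we cover $\Om$ by cubes $I$ with disjoint
interiors whose diameters $r_I$ satisfy $c\,\delta(x)\leq r_I\leq\delta(x)/100$
for $x\in2I$. The cubes $2I$ have bounded overlap. Let $\{\varphi_I\}$ be a
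smooth partition of unity with $0\leq\varphi_I\in C_0^\infty(2I)$ and
$|\nabla^k\varphi_I|\leq C_kr_I^{-k}$. Let $\zeta_I$ be the rescaling of a fixed
nonnegative radial mollifier to $B(0,r_I)$, and set
\begin{equation}
Sv:=\sum_I\varphi_I\,(v*\zeta_I),\quad v\in L^1_{\rm loc}(\Om).
\end{equation}
The operator $S$ preserves positivity, fixes affine functions, and satisfies
\begin{equation}\lb{2.2}
|\nabla^kSv(x)|\leq C\delta(x)^{-k}\fint_{B(x,\delta(x)/16)}d^ny\,|v(y)|,
\quad k=0,1,2.
\end{equation}
We put $\rho:=S\delta_*$, and we let $\beta$ be defined as in \eqref{1.6}, with
$\delta(x)/16$ in place of $\delta(x)/2$.

\begin{lemma}\lb{l2.1}
Assume Hypothesis \ref{h1}. Then $\beta\leq Cb\leq C$ and
\begin{equation}\lb{2.3}
c\,\delta\leq\rho\leq C\delta,\qquad|\nabla\rho|\leq C,\qquad
\delta|\nabla^2\rho|+\big|1-|\nabla\rho|^2\big|\leq C\beta.
\end{equation}
In addition, for every cube $I$,
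\begin{equation}\lb{2.4}
\sup_I\beta\leq C\inf_{2I}b,\qquad
\int_Id^nx\,|\rho-\delta_*|^2\leq Cr_I^{n+2}\inf_Ib^2.
\end{equation}
\end{lemma}
\begin{proof}
Since $\delta_*$ is comparable to $\delta$, so is $\rho$, and any admissible
$\ell$ with $\ell(x)=0$ shows that $b(x)\leq C$. The remaining estimates in
\eqref{2.3} follow by applying \eqref{2.2} to $v=\delta_*-\ell$, for which
$Sv=\rho-\ell$. If $x\in I$ and $x'\in2I$, then
$B(x,\delta(x)/16)\subset B(x',\delta(x')/2)$. This gives $\beta(x)\leq Cb(x')$.
Together with $\rho-\delta_*=Sv-v$, it also gives the second estimate in
\eqref{2.4}.
\end{proof}

\begin{lemma}\lb{l2.2}
Assume Hypothesis \ref{h1}. Then
\begin{equation}\lb{2.5}
\|\phi/\delta\|\leq C\big(\|\nabla\phi\|+\|\beta\phi/\delta\|\big),
\quad\phi\in H^1_0(\Om).
\end{equation}
Conversely, if $\phi\in H^1(\Om)$ and $\phi/\delta\in\LOm$, then
$\phi\in H^1_0(\Om)$.
\end{lemma}
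\begin{proof}
Suppose first that $\phi$ is real and compactly supported. Integrating
$\Div(\phi^2\nabla\rho/\rho)$ gives
\begin{equation}
\int\phi^2|\nabla\rho|^2\rho^{-2}
=\int\phi^2\rho^{-1}\Delta\rho+2\int\phi\,\rho^{-1}\nabla\phi\cdot\nabla\rho.
\end{equation}
By \eqref{2.3},
$\|\phi/\rho\|^2\leq C\|\phi/\rho\|(\|\beta\phi/\rho\|+\|\nabla\phi\|)$, which
is \eqref{2.5}. In general, take $\phi_j\in C_0^\infty(\Om)$ converging to
$\phi$ in $H^1(\Om)$ and a.e., apply the above to $\min\{|\phi|,|\phi_j|\}$,
and use Fatou's lemma.

For the converse, fix a smooth function $\chi$ which vanishes on $(-\infty,1]$
and equals $1$ on $[2,\infty)$. Then $\chi(\rho/s)\phi\to\phi$ in $H^1(\Om)$ as
$s\downarrow0$.
\end{proof}

\begin{lemma}\lb{l2.3}
Assume Hypothesis \ref{h1} and let $\phi\in\cV$. Then
\begin{equation}\lb{2.7}
\|\nabla S\phi\|+\|\delta\nabla^2S\phi\|+\|(S\phi-\phi)/\delta\|
\leq C\|\nabla\phi\|.
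\end{equation}
In particular, $S\phi\in\cV$ and $[S\phi]=[\phi]$. Furthermore,
$[\rho\phi/\delta_*]=[\phi]$.
\end{lemma}
\begin{proof}
Apply \eqref{2.2} to $\phi$ minus its mean over $B(x,\delta(x)/16)$. By
Poincar\'e's inequality, each of the three functions in \eqref{2.7} is bounded
a.e.\ by $C\cM(|\nabla\phi|)$. For the last assertion, write
$\phi=(\phi-\phi_I)+\phi_I$ on $I$, with $\phi_I$ the mean of $\phi$. Then
$|\rho-\delta_*|\leq C\delta$, \eqref{2.4}, and Poincar\'e's inequality yield
\begin{equation}
\int_Id^nx\,|\phi|^2|\rho-\delta_*|^2\delta^{-4}
\leq C\int_Id^nx\,\big(|\nabla\phi|^2+b^2|\phi|^2\delta^{-2}\big).
\end{equation}
It remains to sum over $I$.
\end{proof}

The next lemma is not needed for the proofs of the main theorems. It shows that
Hypothesis \ref{h1} is mild. Let $\cH^s_\infty$ denote Hausdorff content, and
consider the condition that, for some $s>n-2$,
\begin{equation}\lb{2.9}
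\cH^s_\infty\big(\ol{B(\xi,r)}\backslash\Om\big)\geq c\,r^s,
\quad\xi\in\dOm,\;0<r\leq\diam(\Om).
\end{equation}
This is a standard equivalent form of the capacity density condition, and it
implies \eqref{1.14} (cf.\ \cite{An86}, \cite{Le88}).

\begin{lemma}\lb{l2.4}
A bounded open set satisfying \eqref{2.9} satisfies Hypothesis \ref{h1}.
\end{lemma}
\begin{proof}
Let $n\geq4$ and $x\in\Om$. Put $r=\delta(x)$ and let $\xi\in\dOm$ be a nearest
point to $x$. Let $A\subset S^{n-1}$ be the radial projection, with center $x$,
of $\ol{B(\xi,r)}\backslash\Om$. The part of this last set lying over a cap of
radius $t$ is covered by $C/t$ balls of radius $Ctr$. Hence
$\cH^{s-1}_\infty(A)\geq c$. Since $s-1>n-3$, Frostman's lemma provides a
probability measure $\mu$ on $A$ with
$\iint d\mu(a)d\mu(a')\,|a\wedge a'|^{3-n}\leq C$.

The event $\{\Pi\,|\,\dist(a,\Pi)<\eps\}$ has probability comparable to
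$\eps^{n-3}$. Two such events occur together with probability at most
$C\eps^{2(n-3)}|a\wedge a'|^{3-n}$. Consequently,
$\Pi\mapsto\eps^{3-n}\mu(\{a\,|\,\dist(a,\Pi)<\eps\})$ has mean at least $c$ and
second moment at most $C$, so it is nonzero with probability at least $c$.
Letting $\eps\downarrow0$, we see that $\Pi$ meets the compact set $A$ with
probability at least $c$. For such $\Pi$ one has $\delta_\Pi(x)\leq2r$.
\end{proof}

\section{Regularity in the Domain of the Dirichlet Laplacian}\lb{s3}

This section shows that a size condition on $u\in\dom(\AD)$ implies
$u\in H^2(\Om)$. The use of a regularized distance for such estimates goes back
at least to \cite[Ch.\ 14]{MS09}. Here a weighted Rellich identity takes the
place of flattening, and no smallness is required.

We shall use the interior estimate
\begin{equation}\lb{3.1}
\int_Id^nx\,\big(r_I^{-2}|\nabla v|^2+|\nabla^2v|^2\big)
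\leq C\int_{2I}d^nx\,\big(r_I^{-4}|v|^2+|\Delta v|^2\big),\quad v\in H^2(2I).
\end{equation}

\begin{theorem}\lb{t3.1}
Assume Hypothesis \ref{h1}. Let $u\in\dom(\AD)$ and suppose that
$K:=\|\Delta u\|+\|bu/\delta^2\|$ is finite. Then $u\in H^2(\Om)$,
$u/\rho\in\cV$, and
\begin{equation}\lb{3.2}
\|u\|_{H^2(\Om)}+\|u/\rho\|_{\cV}+\|\beta\nabla u/\delta\|\leq CK.
\end{equation}
\end{theorem}
\begin{proof}
We may take $u$ real. It belongs to $H^2_{\rm loc}(\Om)$, and
$\|u\|_{H^1(\Om)}\leq CK$. Put $h:=u/\rho$. By Lemma \ref{l2.2},
$\|h\|\leq CK$, and hence $\rho\nabla h=\nabla u-h\nabla\rho$ is square
integrable. Multiplying \eqref{3.1} by $\sup_I\beta^2$, summing over $I$, and
using \eqref{2.4}, one obtains $\|\beta\nabla u/\delta\|\leq CK$. Therefore
\begin{equation}\lb{3.3}
\|\beta\nabla h\|\leq CK.
\end{equation}
With $q:=\nabla\rho\cdot\nabla h$, the function $h$ satisfies
\begin{equation}\lb{3.4}
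\rho\Delta h+2q=F,\qquad F:=\Delta u-h\Delta\rho,\qquad\|F\|\leq CK.
\end{equation}

The main step is to remove the factor $\beta$ from \eqref{3.3}. For a smooth,
compactly supported vector field $Y$, Rellich's identity reads
\begin{equation}
\int\Big(|\nabla h|^2\Div(Y)-2\sum_{j,k}\partial_jY_k\,\partial_jh\,\partial_kh
-2(Y\cdot\nabla h)\Delta h\Big)=0.
\end{equation}
Take $Y=\psi(\rho)\nabla\rho$, where $\psi$ is smooth and vanishes near $0$. By
\eqref{3.4},
\begin{align}\lb{3.6}
\begin{split}
&\int\big(\psi'|\nabla\rho|^2|\nabla h|^2+(4\psi/\rho-2\psi')q^2\big)\\
&\quad=\int\psi\big(2\nabla h\cdot(\nabla^2\rho)\nabla h
-|\nabla h|^2\Delta\rho\big)+2\int(\psi/\rho)\,qF,
\end{split}
\end{align}
with $\psi$ and $\psi'$ evaluated at $\rho$.

We claim that \eqref{3.6} also holds for
\begin{equation}
\psi(t)=t\,\eta(t),\qquad\eta(t)=t^2/(t^2+\eps^2),\quad\eps>0.
\end{equation}
Indeed, with $\chi$ as in the proof of Lemma \ref{l2.2}, insert
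$\psi(t)\chi(t/s)$ into \eqref{3.6}. All integrands are bounded, uniformly in
$s$, by $C\eta(|\nabla h|^2+|\nabla h||F|)$. This function is integrable because
$\eta\leq\min\{1,\rho^2/\eps^2\}$ and $\rho\nabla h$ is square integrable. The
claim follows as $s\downarrow0$.

For this $\psi$ one has $\eta\leq\psi'\leq3\eta$. Since
$0\leq q^2\leq|\nabla\rho|^2|\nabla h|^2$, the integrand on the left-hand side
of \eqref{3.6} is at least
\begin{equation}
\min\{\psi',4\eta-\psi'\}\,|\nabla\rho|^2|\nabla h|^2
\geq\eta\,|\nabla\rho|^2|\nabla h|^2\geq\eta\,(1-C\beta)|\nabla h|^2.
\end{equation}
On the right-hand side, $\psi|\nabla^2\rho|\leq C\eta\beta$. Thus
\begin{equation}
\int\eta|\nabla h|^2\leq C\int\eta|\nabla h|\big(\beta|\nabla h|+|F|\big)
\leq CK\Big(\int\eta|\nabla h|^2\Big)^{1/2}.
\end{equation}
The left-hand side is finite, so it is at most $CK^2$. Letting
$\eps\downarrow0$ gives $\|\nabla h\|\leq CK$, and so $\|h\|_{\cV}\leq CK$.

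Finally, \eqref{3.4} now yields $\|\rho\Delta h\|\leq CK$. Applying \eqref{3.1}
to $h$ minus its mean over $2I$, one finds $\|\rho\nabla^2h\|\leq CK$. Hence
every term on the right-hand side of
\begin{equation}\lb{3.10}
\nabla^2u=h\nabla^2\rho+\nabla\rho\otimes\nabla h+\nabla h\otimes\nabla\rho
+\rho\nabla^2h
\end{equation}
has norm at most $CK$.
\end{proof}

\begin{lemma}\lb{l3.2}
Assume Hypothesis \ref{h1} and let $u\in\dom(\AD)$. Then $u\in H^2_0(\Om)$ in
each of the following cases:
\begin{enumerate}
\item[$(i)$] $u/\delta^2\in\LOm$;
\item[$(ii)$] $bu/\delta^2\in\LOm$ and $\nabla u\in\big(H^1_0(\Om)\big)^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case $(i)$, summing \eqref{3.1} shows that $\nabla u/\delta$ and $\nabla^2u$
are square integrable. Hence $\chi(\rho/s)u\to u$ in $H^2(\Om)$ as
$s\downarrow0$.

In case $(ii)$, \eqref{3.2} and Lemma \ref{l2.2} show that $\nabla u/\delta$ is
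square integrable. With $h=u/\rho$ one has, by \eqref{2.3},
\begin{equation}
|h|\leq C\big(|h\nabla\rho|+\beta|h|\big)
\leq C\big(|\nabla u|+\rho|\nabla h|+\beta|h|\big).
\end{equation}
Since $h\in\cV$, it follows that $h/\delta\in\LOm$, and we are in case $(i)$.
\end{proof}

\section{A Glaeser-Type Inequality on Plane Sections}\lb{s4}

We now prove that \eqref{R} is necessary. The idea is that a nonnegative $H^2$
function vanishing on $\dOm$ nearly satisfies $|\nabla u|=u/\delta_*$. Where $u$
is nearly affine, $\delta_*$ must then be nearly affine as well. The pointwise
inequality below is a boundary version of Glaeser's inequality \cite{Gl63} for
nonnegative functions. Sections of dimension at most three are used because
$H^2$ functions on them are continuous.

Let $u\in C^2(\Om)\cap H^2(\Om)$. Extend $|\nabla^2u|$ by zero, put $p=7/4$, and
define
\begin{equation}
M_\Pi(y):=\sup_{s>0}\bigg(\fint_{B(y,s)\cap(y+\Pi)}|\nabla^2u|^p\bigg)^{1/p},
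\qquad M:=\int d\Pi\;M_\Pi,
\end{equation}
the average being taken with respect to $m$-dimensional measure. Since $p<2$,
the maximal theorem on each plane gives
\begin{equation}\lb{4.2}
\|M_\Pi\|\leq C\|\nabla^2u\|,\qquad\|M\|\leq C\|\nabla^2u\|.
\end{equation}

\begin{lemma}\lb{l4.1}
There exists $C_0=C_0(n)$ such that, for $y\in\Om$ and $e\in\Pi$ with
$|e|<\delta_\Pi(y)$,
\begin{equation}\lb{4.3}
|u(y+e)-u(y)-e\cdot\nabla u(y)|\leq C_0|e|^2M_\Pi(y).
\end{equation}
\end{lemma}
\begin{proof}
For $s\leq|e|$, let $\ell_s$ be the affine function on $y+\Pi$ with the same
mean and mean gradient as $u$ on $B_s:=B(y,s)\cap(y+\Pi)$. Since $2p>m$, the
Sobolev and Poincar\'e inequalities give
$\sup_{B_s}|u-\ell_s|\leq Cs^2M_\Pi(y)$. Hence
$|\ell_s(y)-\ell_{s/2}(y)|+s|\nabla\ell_s-\nabla\ell_{s/2}|\leq Cs^2M_\Pi(y)$.
As $s\downarrow0$, $\ell_s$ tends to the Taylor polynomial of $u$ at $y$.
Summing over $s=2^{-j}|e|$ proves \eqref{4.3}.
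\end{proof}

We say that $u$ {\it vanishes on sections} if, for every $\Pi$ and a.e.\
$y\in\Om$, the restriction of $u$ to $(y+\Pi)\cap\Om$ tends to zero at each
point of the relative boundary of that set.

\begin{lemma}\lb{l4.2}
Let $\Om$ be bounded and open, and let $u=\cG f$ with
$0\leq f\in C_0^\infty(\Om)$. Suppose that $\Om$ is Wiener regular, or that
\eqref{A} and \eqref{B} hold. Then $u$ vanishes on sections.
\end{lemma}
\begin{proof}
The function $u$ is smooth, bounded, and nonnegative. If $\Om$ is Wiener
regular, it tends to zero at every point of $\dOm$. So assume \eqref{A} and
\eqref{B}.

First, $|\nabla u|\in L^4(\Om;d^nx)$. To see this, let
$\Psi=\min\{|\nabla u|^2,k\}$. Then $\Psi\nabla u\in(H^1(\Om))^n$, and since
$u\in H^1_0(\Om)$,
\begin{equation}
\|\Psi\|^2\leq\int\Psi|\nabla u|^2=-\int u\,\Div(\Psi\nabla u)
\leq C\|u\|_{L^\infty}\|\Psi\|\,\|\nabla^2u\|.
\end{equation}
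Now let $k\to\infty$.

Next, for $j\in\bbN$ choose $\Phi_j\in C^\infty(\bbR)$ which vanishes on
$(-\infty,1/j]$ and is strictly increasing on $[1/j,\infty)$. By the $L^4$ bound,
$\Phi_j(u)\in H^2(\Om)\cap H^1_0(\Om)$. Let $T_k$ denote truncation at the
levels $\pm k$. The function $\Phi_j'(u)\,T_k(\partial_iu)$ belongs to
$H^1_0(\Om)$, as the product of a bounded function in $H^1_0(\Om)$ and a bounded
function in $H^1(\Om)$. By the $L^4$ bound again, it converges to
$\partial_i\Phi_j(u)$ in $H^1(\Om)$ as $k\to\infty$. Therefore \eqref{B} gives
$\Phi_j(u)\in H^2_0(\Om)$.

Fix $\Pi$ and approximate $\Phi_j(u)$ in $H^2(\Om)$ by test functions. By
Fubini's theorem, a subsequence converges in $H^2(y+\Pi)$ for a.e.\ $y$, and
hence uniformly on $y+\Pi$, because $m\leq3$. Thus, for a.e.\ $y$ and all $j$,
$\Phi_j(u)$ tends to zero at the relative boundary of $(y+\Pi)\cap\Om$. The same
is then true of $u$.
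\end{proof}

\begin{theorem}\lb{t4.3}
Assume Hypothesis \ref{h1}. Let $0\leq u\in C^2(\Om)\cap H^2(\Om)$ vanish on
sections. Then
\begin{equation}\lb{4.5}
\big|\,\delta_*|\nabla u|-u\,\big|\leq C\delta_*^2M\,\text{ a.e.\ in $\Om$},
\end{equation}
and $\|bu/\delta^2\|\leq C\|\nabla^2u\|$.
\end{theorem}
\begin{proof}
Fix $\Pi$, and fix $y$ outside the exceptional null set. Write $U=u(y)$ and
$D=\delta_\Pi(y)$, and let $a$ be the length of the projection of $\nabla u(y)$
onto $\Pi$. We claim that
\begin{equation}\lb{4.6}
\big|a^2-U^2/D^2\big|\leq4C_0\,U M_\Pi(y).
\end{equation}
If $U=0$, then $a=0$ and there is nothing to prove, so let $U>0$.

Suppose that $a\leq U/D$. In \eqref{4.3}, let $y+e$ tend radially to a nearest
point of $(y+\Pi)\backslash\Om$. This gives $U/D-a\leq C_0DM_\Pi(y)$. Multiplying
by $U/D+a\leq2U/D$ yields \eqref{4.6}.

Suppose that $a>U/D$. Moving from $y$ against the projected gradient and using
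$u\geq0$, one obtains
\begin{equation}
at\leq U+C_0t^2M_\Pi(y),\quad0<t\leq D.
\end{equation}
If $2U/a\leq D$, the choice $t=2U/a$ gives $a^2\leq4C_0UM_\Pi(y)$. Otherwise the
choice $t=D$ gives $a-U/D\leq C_0DM_\Pi(y)$, which we multiply by
$a+U/D\leq3U/D$. In both cases \eqref{4.6} follows.

The mean of $a^2$ over $\Pi$ is $(m/n)|\nabla u(y)|^2$. Averaging \eqref{4.6}
therefore gives $\big||\nabla u|^2-u^2/\delta_*^2\big|\leq CuM$ a.e. Dividing by
$|\nabla u|+u/\delta_*\geq u/\delta_*$ where $u>0$, we arrive at \eqref{4.5}.

Now fix $x\in\Om$. Put $r=\delta(x)$, $B=B(x,r/2)$, and
$E(x)^2=\fint_B(M^2+|\nabla^2u|^2)$. Let $\ell$ be the affine function with the
same mean and mean gradient as $u$ on $B$. By \eqref{4.5}, Poincar\'e's
inequality, and $\delta_*\leq C\delta$,
\begin{equation}\lb{4.8}
\bigg(\fint_Bd^ny\,\big|\,|\nabla\ell|\,\delta_*(y)-\ell(y)\big|^2\bigg)^{1/2}
\leq Cr^2E(x).
\end{equation}
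If $\nabla\ell\neq0$, then $\ell/|\nabla\ell|$ is admissible in \eqref{1.6}.
Hence $b(x)|\nabla\ell|\leq CrE(x)$ in any case. From \eqref{4.8} one also gets
$\fint_Bu=\fint_B\ell\leq Cr|\nabla\ell|+Cr^2E(x)$. By Taylor's formula along
rays from $x$, $u(x)\leq\fint_Bu+Cr^2\cM(|\nabla^2u|)(x)$. Since $b$ is bounded,
these three estimates combine to give
\begin{equation}
b(x)u(x)/\delta(x)^2\leq C\big(E(x)+\cM(|\nabla^2u|)(x)\big).
\end{equation}
By Fubini's theorem and \eqref{4.2}, $\|E\|\leq C\|\nabla^2u\|$. This completes
the proof.
\end{proof}

\section{The Neumann Trace and the Boundary Space}\lb{s5}

In this section we identify the range and the kernel of $\gamma_N$, and we prove
Theorem \ref{T1}.

\begin{lemma}\lb{l5.1}
Assume Hypothesis \ref{h1}. Then $\cN(\dOm)$ is a Hilbert space and
\eqref{1.10} holds. Moreover, if $u\in\dom(\AD)$ and $bu/\delta^2\in\LOm$, then
$\gamma_Nu=-[u/\rho]$.
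\end{lemma}
\begin{proof}
By Lemma \ref{l2.2}, the functions $\phi\in\cV$ with $[\phi]=0$ form the closed
subspace $\cV\cap H^1_0(\Om)$ of $\cV$. So $\cN(\dOm)$ is a Hilbert space. Note
that the condition $b\phi/\delta\in\LOm$ depends only on $[\phi]$, since $b$ is
bounded.

If $u\in\dom(\AD)$ and $bu/\delta^2\in\LOm$, then $u/\rho\in\cV$ by Theorem
\ref{t3.1}, and $[u/\delta_*]=[u/\rho]$ by Lemma \ref{l2.3}. This proves the last
assertion and the inclusion $\supseteq$ in \eqref{1.10}.

Conversely, given $\phi\in\cV$, put $u:=-\rho S\phi$. By \eqref{2.3},
\eqref{2.7}, and \eqref{3.10} with $h=-S\phi$, one has $u\in H^2(\Om)$. Since
$u/\delta\in\LOm$, Lemma \ref{l2.2} gives $u\in H^1_0(\Om)$. Thus
$u\in\dom(\AD)$, and $\gamma_Nu=[S\phi]=[\phi]$ by Lemma \ref{l2.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Formula \eqref{1.10} is part of Lemma \ref{l5.1}. It shows that $(iii)$ holds if
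and only if $bu/\delta^2\in\LOm$ for all $u\in\dom(\AD)$. By the closed graph
theorem, this is equivalent to $(ii)$. That $(ii)$ implies $(i)$ follows from
Theorem \ref{t3.1} and Lemma \ref{l3.2}\,$(ii)$.

Assume now that $(i)$ holds, or that $\Om$ is Wiener regular and \eqref{A} holds.
By the closed graph theorem, $\|\nabla^2\cG f\|\leq C\|f\|$ for $f\in\LOm$. Lemma
\ref{l4.2} and Theorem \ref{t4.3} then give
$\|b\,\delta^{-2}\cG f\|\leq C\|f\|$ for $0\leq f\in C_0^\infty(\Om)$. By Fatou's
lemma this extends to all nonnegative $f\in\LOm$, and by linearity to all
$f\in\LOm$. This is $(ii)$.
\end{proof}

\begin{lemma}\lb{l5.2}
Assume Hypothesis \ref{h1} and either \eqref{R} or \eqref{1.14}, and let $\cH$ be
the corresponding space in Theorem \ref{T2}. Then $\cH$ is a Hilbert space, and
$\gamma_N:\dom(\AD)\to\cH$ is bounded and onto, with kernel $H^2_0(\Om)$.
\end{lemma}
\begin{proof}
By definition, $\gamma_Nu=0$ means that $u/\delta^2\in\LOm$. This implies
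$u\in H^2_0(\Om)$ by Lemma \ref{l3.2}\,$(i)$.

Under \eqref{R}, $\gamma_N$ is bounded and onto $\cN(\dOm)$ by \eqref{3.2} and
Lemma \ref{l5.1}. It vanishes on $C_0^\infty(\Om)$, and hence on $H^2_0(\Om)$.

Under \eqref{1.14}, let $u\in C_0^\infty(\Om)$. Using \eqref{4.3} at a nearest
point of $(y+\Pi)\backslash\Om$, one obtains
$|u|\delta_\Pi^{-2}\leq|\nabla u|\delta^{-1}+C_0M_\Pi$. Averaging over $\Pi$ and
using \eqref{1.14} and \eqref{4.2} gives $\|u/\delta^2\|\leq C\|\nabla^2u\|$.
This extends to $H^2_0(\Om)$ by Fatou's lemma. So the kernel is again the closed
subspace $H^2_0(\Om)$, and the other assertions hold by the definition of
$\GN(\dOm)$ and of its norm.
\end{proof}

\begin{remark}\lb{r5.3}
Some thickness is needed in Theorem \ref{T1} when $n\geq4$. Let $\Om$ be the unit
ball of $\bbR^4$ with its center removed. A point is removable for $H^1_0$,
$H^2_0$, and $H^2$ in this dimension, so \eqref{A} and \eqref{B} hold. Almost
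every three-dimensional plane through $x\neq0$ misses the origin, whence
$\delta_*(x)=c_0-c_1|x|+O(|x|^2)$ with $c_0,c_1>0$. Therefore $b\geq c$ near the
origin, and \eqref{R} fails because $|x|^{-4}$ is not integrable there.

On the other hand, Sections \ref{s2} and \ref{s3} and Lemma \ref{l5.1} use only
that $\delta_*$ is comparable to $\delta$. If $\delta_*$ is replaced by $\delta$
in \eqref{1.6} and \eqref{1.8}, then \eqref{R} implies \eqref{A}, \eqref{B}, and
the conclusions of Theorem \ref{T2} for every bounded open set in every
dimension.
\end{remark}

\section{Self-Adjoint Extensions and Krein-Type Resolvent Formulas}\lb{s6}

With Lemma \ref{l5.2} at hand, the passage to self-adjoint extensions follows
Grubb's scheme, as in \cite[Sect.\ 14]{GM11}. Throughout this section we assume
Hypothesis \ref{h1} and either \eqref{R} or \eqref{1.14}, and we identify
$\cH^{**}$ with $\cH$.

\begin{lemma}\lb{l6.1}
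Formula \eqref{1.11} defines a bounded operator
$\hgD:\dom(-\Delta_{max})\to\cH^*$ with kernel $\dom(\AD)$. For
$\lambda\in\bbC\backslash\sigma(\AD)$, it maps $\ker(-\Delta_{max}-\lambda)$
isomorphically onto $\cH^*$, with inverse
\begin{equation}\lb{6.1}
P_\lambda:=-\big[\gamma_N\big(\AD-\ol\lambda\big)^{-1}\big]^*.
\end{equation}
\end{lemma}
\begin{proof}
The right-hand side of \eqref{1.11} is bounded in the graph norms and vanishes
for $w\in H^2_0(\Om)$. So $\hgD$ is well-defined and bounded by Lemma
\ref{l5.2}. Its kernel is the domain of $(\AD)^*=\AD$. In particular, it is
injective on $\ker(-\Delta_{max}-\lambda)$.

Let $\phi\in\cH^*$ and $u=P_\lambda\phi$. By \eqref{6.1},
\begin{equation}
\big(\big(\AD-\ol\lambda\big)w,u\big)=-\langle\gamma_Nw,\phi\rangle,
\quad w\in\dom(\AD).
\end{equation}
Taking $w\in C_0^\infty(\Om)$ shows that $(-\Delta-\lambda)u=0$. Comparison with
\eqref{1.11} then gives $\hgD u=\phi$.
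\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions about $\hgD$ and $\tau^N_z$ follow from Lemmas \ref{l6.1} and
\ref{l5.2}. Put $A:=-\Delta_{max}-z$. For $u\in\dom(A)$, the component of $u$ in
$\ker(A)$ along $\dom(\AD)$ is $u_\zeta=P_z\hgD u$.

We use Grubb's theorem \cite[Theorem II.2.1]{Gr68}, in the form of
\cite[Theorem 14.1]{GM11}, with reference operator $\AD-z$. It states that the
self-adjoint extensions of $-\Delta_{min}-z$ correspond bijectively to the pairs
$(V,T)$, where $V$ is a closed subspace of $\ker(A)$ and
$T:\dom(T)\subseteq V\to V^*$ is self-adjoint. The extension associated with
$(V,T)$ is the restriction of $A$ to those $u$ for which
\begin{equation}\lb{6.3}
u_\zeta\in\dom(T),\qquad(v,Au)=\langle v,Tu_\zeta\rangle,\quad v\in V,
\end{equation}
and $\dom(T)$ consists of the components $u_\zeta$ of these $u$.

By Lemma \ref{l6.1}, the formulas $V=P_zX$, $\dom(T)=P_z\dom(L)$, and
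$\langle P_z\phi,TP_z\phi'\rangle=\langle\phi,L\phi'\rangle$ define a bijection
between the pairs $(V,T)$ and the pairs $(X,L)$. By \eqref{1.12} and \eqref{6.1},
$(P_z\phi,Au)=-\ol{\langle\tau^N_zu,\phi\rangle}$. Thus \eqref{6.3} says that
$\hgD u\in\dom(L)$ and
\begin{equation}
\langle\tau^N_zu,\phi\rangle=-\ol{\langle\phi,L\hgD u\rangle},\quad\phi\in X,
\end{equation}
which is the meaning of the boundary condition in \eqref{1.13}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
A bounded Lipschitz domain is Wiener regular and satisfies \eqref{2.9}. By
\cite[Lemma 6.3]{GM11}, the normal derivative $\partial_\nu$ maps
$H^2(\Om)\cap H^1_0(\Om)$ boundedly onto $N^{1/2}(\dOm)$.

Suppose that \eqref{R} holds, so that $\dom(\AD)=H^2(\Om)\cap H^1_0(\Om)$. Let
$u=\cG f$ with $f\geq0$, and let $h=u/\rho\in\cV$. From
$\nabla u=h\nabla\rho+\rho\nabla h$ and \eqref{2.3} one obtains
$\big||\nabla u|-h\big|\leq C(\beta h+\delta|\nabla h|)$. Hence
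$\gamma_Nu=-[h]=-[|\nabla u|]$. The trace of $\nabla u$ is $(\partial_\nu u)\nu$,
and $\partial_\nu u\leq0$ because $u\geq0$. So $\gamma_Nu=\partial_\nu u$, and by
linearity this holds on all of $\dom(\AD)$. Therefore
$\cN(\dOm)=N^{1/2}(\dOm)$, and the norms are equivalent by the open mapping
theorem. Theorem \ref{T2} now becomes \cite[Theorem 1.1]{GM11}, with the sign
convention for $L$ used in \cite[Theorem 14.3]{GM11}.

Conversely, suppose that the weak normal derivative of every $u\in\dom(\AD)$
belongs to $N^{1/2}(\dOm)$. Given $u$, choose $w\in H^2(\Om)\cap H^1_0(\Om)$ with
the same normal derivative. The extension of $u-w$ by zero lies in $H^1(\bbR^n)$
and has a square integrable Laplacian, so it lies in $H^2(\bbR^n)$. Thus
\eqref{A} holds, and \eqref{R} follows from Theorem \ref{T1}. Since $\tau^N_z$ is
the normal derivative on $\dom(\AD)$, this proves the last assertion.
\end{proof}

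The following formula has the form known from \cite{BGW09} and
\cite[Corollary 16.9]{GM11}. For a Lipschitz domain satisfying \eqref{R}, the
operator $\tau^N_zP_\lambda$ in it is the difference of the Dirichlet-to-Neumann
maps at $z$ and at $\lambda$.

\begin{theorem}\lb{t6.2}
In the setting of Theorem \ref{T2}, let $\iota:X\to\cH^*$ be the inclusion, put
$A_{X,L}:=-\Delta^D_{X,L,z}+z$, and let
$\lambda\in\bbC\backslash(\sigma(\AD)\cup\sigma(A_{X,L}))$. Then
$L+\iota^*\tau^N_zP_\lambda\iota$ maps $\dom(L)$ bijectively onto $X^*$, and
\begin{equation}
(A_{X,L}-\lambda)^{-1}=(\AD-\lambda)^{-1}
+P_\lambda\iota\big[L+\iota^*\tau^N_zP_\lambda\iota\big]^{-1}
\iota^*P_{\ol\lambda}^{\,*}.
\end{equation}
\end{theorem}
\begin{proof}
Let $f\in\LOm$. The solutions in $\dom(-\Delta_{max})$ of $(-\Delta-\lambda)u=f$
are the functions $u=(\AD-\lambda)^{-1}f+P_\lambda\phi$, with
$\phi=\hgD u\in\cH^*$. They satisfy
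$\tau^N_zu=-P_{\ol\lambda}^{\,*}f+\tau^N_zP_\lambda\phi$. Hence
$u\in\dom(A_{X,L})$ if and only if $\phi\in\dom(L)$ and
\begin{equation}
\big(L+\iota^*\tau^N_zP_\lambda\iota\big)\phi=\iota^*P_{\ol\lambda}^{\,*}f.
\end{equation}
For each $f$ there is exactly one such $\phi$, because
$\lambda\notin\sigma(A_{X,L})$. Since $\iota^*P_{\ol\lambda}^{\,*}$ maps onto
$X^*$, both assertions follow.
\end{proof}

\section{Barriers, Testing Conditions, and Examples}\lb{s7}

This final section contains three ways of checking \eqref{R}. In the first, $\cG$
acts on nonnegative measurable functions through its integral kernel.

\begin{corollary}\lb{c7.1}
Assume Hypothesis \ref{h1}. Then \eqref{R} holds if and only if there exists a
measurable function $\varphi:\Om\to(0,\infty)$ such that
$\cG(b^2\delta^{-4}\cG\varphi)\leq C\varphi$ a.e.\ in $\Om$.
\end{corollary}
\begin{proof}
The operator $T=\cG\,b^2\delta^{-4}\cG$ has a nonnegative symmetric kernel, and
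\eqref{R} says that it is bounded on $\LOm$. Given $\varphi$, this follows from
Schur's test. Conversely, one may take
$\varphi=\sum_{j\geq0}(1+\|T\|)^{-j}T^j1$.
\end{proof}

Next, let $\bbD$ be the unit disk, with area measure $dA$. For an arc
$J\subseteq\partial\bbD$ of normalized length $|J|\leq1$, let
$S_J=\{r\xi\,|\,\xi\in J,\;1-|J|\leq r<1\}$.

\begin{corollary}\lb{c7.2}
Let $\psi$ be a conformal map of $\bbD$ onto an arbitrary bounded, simply
connected domain $\Om\subset\bbC$, and put
\begin{equation}
d\mu_1:=(\delta\circ\psi)^2\,dA,\qquad d\mu_2:=((b/\delta)\circ\psi)^2\,dA.
\end{equation}
Then \eqref{R} holds if and only if, for all arcs $J$ and for $(j,k)=(1,2)$ and
$(2,1)$,
\begin{equation}\lb{7.2}
\int_{S_J}d\mu_k(z)\bigg(\int_{S_J}
\frac{d\mu_j(\zeta)}{|1-\ol z\zeta|^2}\bigg)^2\leq C\mu_j(S_J).
\end{equation}
\end{corollary}
\begin{proof}
The Green function of $\Om$ at $(\psi(z),\psi(\zeta))$ is
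$-(4\pi)^{-1}\ln(1-Q)$, where $Q=(1-|z|^2)(1-|\zeta|^2)|1-\ol z\zeta|^{-2}$. It
is at least $Q/(4\pi)$. It is at most $CQ$ unless $z$ and $\zeta$ are close in
the hyperbolic metric. By Koebe's distortion theorem, the close pairs contribute
at most $C\delta^2\cM f$ to $\cG f$, which is harmless in \eqref{R}. Moreover,
$\delta(\psi(z))$ is comparable to $(1-|z|)|\psi'(z)|$. Substituting
$f(\psi(\zeta))=(1-|\zeta|)F(\zeta)$, we find that \eqref{R} is equivalent to the
boundedness of
\begin{equation}\lb{7.3}
F\mapsto\int_{\bbD}d\mu_1(\zeta)\,|1-\ol z\zeta|^{-2}F(\zeta)
\end{equation}
from $L^2(\bbD;d\mu_1)$ to $L^2(\bbD;d\mu_2)$. Each of these properties, and also
\eqref{7.2}, implies that $\mu_2$ is finite.

Testing \eqref{7.3} and its adjoint on $\chi_{S_J}$ gives \eqref{7.2}. For the
converse we argue as in \cite{APR17}. The kernel $|1-\ol z\zeta|^{-2}$ is
comparable to the sum of $|J|^{-2}\chi_{S_J}(z)\chi_{S_J}(\zeta)$ over the arcs
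$J$ of two shifted dyadic systems. Each system defines a positive dyadic
operator. By the two-weight theorem for such operators \cite{NTV99},
\cite{Tr15}, it is bounded as soon as it and its adjoint satisfy the testing
inequalities on the sets $S_J$. These follow from \eqref{7.2}.
\end{proof}

The last criterion applies when the boundary is of class $C^{1,1}$ at a variable
scale $w$.

\begin{corollary}\lb{c7.3}
Assume Hypothesis \ref{h1}. Let $w\in W^{1,\infty}(\Om)$ be positive, with
$b\leq C\delta/w$. Suppose that, for some $\theta<1$ and all
$\phi\in H^1_0(\Om)$,
\begin{equation}\lb{7.4}
\|\phi/w\|\leq C\|\nabla\phi\|,\qquad
\|\phi\,\nabla w/w\|^2\leq\theta\|\nabla\phi\|^2+C\|\phi\|^2.
\end{equation}
Then \eqref{R} holds.
\end{corollary}
\begin{proof}
Let $u=\cG f$ be real and put $v=u/(w+\eps)$. Testing the equation with
$u/(w+\eps)^2$ gives
\begin{equation}
\|\nabla v\|^2\leq\|f\|\,\|v/w\|+\|v\,\nabla w/w\|^2
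\leq C\|f\|\,\|\nabla v\|+\theta\|\nabla v\|^2+C\|u/w\|^2.
\end{equation}
Since $\|u/w\|\leq C\|f\|$, it follows that $\|\nabla v\|\leq C\|f\|$. By Lemma
\ref{l2.2} and $\beta\leq C\delta/w$, also $\|v/\delta\|\leq C\|f\|$. Letting
$\eps\downarrow0$, one obtains
$\|bu/\delta^2\|\leq C\|u/(w\delta)\|\leq C\|f\|$.
\end{proof}

\begin{remark}\lb{r7.4}
We give two non-Lipschitz domains to which the explicit description applies.
Both can also be analyzed in weighted Sobolev spaces in the manner of
\cite{Ko67}. Let $\Om\subset\bbC$ be bounded and smooth away from the origin. In
each case \eqref{7.4} follows from the stated inequality by a smooth partition of
unity.

$(i)$ Suppose that $\Om$ coincides near the origin with the cusp
$\{x_1>0,\;|x_2|<x_1^2\}$. Take $w=x_1^2$ there. Poincar\'e's inequality on
vertical segments gives $\|\phi/w\|\leq C\|\nabla\phi\|$, and $\nabla w$ tends to
zero at the tip. So \eqref{R} holds.

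$(ii)$ Suppose that $\Om$ coincides near the origin with the spiral sector
$\{e^{t+i\vartheta}\,|\,0<\vartheta-kt<\alpha\}$, where $k\neq0$ and
$0<\alpha<2\pi$. Take $\ln(w)=(t+k\vartheta)/(1+k^2)$ there, so that $w$ is
comparable to $|x|$. In the variables $(t,\vartheta)$ the sector is a strip of
width $\alpha(1+k^2)^{-1/2}$. Poincar\'e's inequality on this strip gives the
second estimate in \eqref{7.4} near the origin with
$\theta=\alpha^2/(\pi(1+k^2))^2$. Hence \eqref{R} holds if $\alpha<\pi(1+k^2)$.
If $\alpha\geq\pi(1+k^2)$, a cut-off of the harmonic function
${\rm Im}\,\exp\big(\pi\alpha^{-1}(1-ik)(t+i\vartheta)\big)$ belongs to
$\dom(\AD)$ but not to $H^2(\Om)$, so \eqref{R} fails.
\end{remark}

\end{document}
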